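\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbf C}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\Eq{{\mathbf E}_q}
\def\sq{\sigma_q}
\def\EE{{\mathcal E}_1^{(0)}}
\def\GG{G_1^{(0)}}
\def\W{{\mathcal W}}
\def\DD{{\mathbf D}}
\def\MM{{\mathbf M}}
\def\e{{\mathbf e}}
\def\St{\mathfrak{St}}
\def\st{\mathfrak{st}}
\def\stt{\widetilde{\mathfrak{st}}}
\def\uu{\mathfrak{u}}
\def\Der{\dot{\Delta}}
\def\homa{\hat{\omega}_a}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
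\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\gr}{gr}

\title[The $q$-wild fundamental group]
{The $q$-analogue of the wild fundamental group and a logarithmic normal
form for $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramis and Sauloy proved that analytic $q$-difference modules with integral
slopes are the representations of a wild fundamental group, whose Lie part
is freely generated by $q$-alien derivations. We give a short and elementary
proof of their theorem, by writing down the equation attached to each
representation. We then recover their solution of the local inverse problem.
\end{abstract}

\subjclass[2020]{39A13. Secondary: 34M50}
\keywords{$q$-difference equations, normal forms, alien derivations,
Galois theory, inverse problem}

\maketitle
\tableofcontents


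\section{Introduction}

\subsection{The problems}

Our aim is to give a simple proof of the main theorem of \cite{RS3}. That
theorem describes the category $\EE$ of $q$-difference modules over
$\C(\{z\})$ with integral slopes, and its tannakian Galois group $\GG$.

\subsubsection{The $q$-wild fundamental group}

Put $\Eq := \C^*/q^{\Z}$. Let $\DD := \C^* \times \Hom_{gr}(\Eq,\C^*)$ be
the semi-simple part of the formal Galois group (it is written
$G^{(0)}_{p,1,s}$ in \cite{RS3}), and let $\stt$ be the Lie algebra of the
prounipotent part of $\GG$. It contains the generator $\nu$ of the unipotent
part of the formal group. It also contains the \emph{$q$-alien derivations},
which are residues of logarithms of Stokes operators.

For each $\delta \geq 1$ and $\bar c \in \Eq$, Ramis and Sauloy select
$\delta$ alien derivations $\Der_i^{(\delta,\bar c)}$. Let $L$ be the free
Lie algebra on symbols standing for these and for $\nu$. Their theorem says
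that the natural functor
\[
\EE \longrightarrow \Rep(L \rtimes \DD)
\]
is an equivalence of tensor categories and that, for a suitable completion
$L^\dag$ of $L$,
\[
L^\dag \simeq \stt, \qquad \exp(L^\dag) \rtimes \DD \simeq \GG.
\]
The precise statement is theorem \ref{theo:main} below.

The proof in \cite{RS3} goes from equations to representations. It uses the
classification of \cite{RSZ,JSStokes} by non-abelian cohomology on $\Eq$, a
$q$-Gevrey d\'evissage of this cohomology, and the density theorem and
interpolating categories of \cite{RS2}. The later extension to arbitrary
slopes \cite{JS20} takes the integral case as its starting point.

We go in the opposite direction. To a representation, in which the generators
of $L$ act by matrices $x_\iota$, we attach the system with matrix
\[
A = \Diag(c_1 z^{\mu_1},\ldots,c_n z^{\mu_n}) \, \exp X(z),
\]
where $X(z)$ is a Laurent polynomial whose coefficients are the entries of
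the $x_\iota$. This is a variant of the Birkhoff-Guenther normal form
\cite{BG}, with the free parameters placed \emph{in the logarithm}. They then
obey the Leibniz rule, so that the construction is a tensor functor. One
exact sequence, which need only be checked in rank one, shows that this
functor is an equivalence (theorem \ref{theo:equivalence}). Thus $\stt$ is
known to be free before any Stokes operator is introduced. To see that the
alien derivations also are free generators, it is enough to know them modulo
commutators, and this is a computation in rank two. We use no sheaves and no
$q$-Gevrey classification, and the density theorem is a consequence.

Several ingredients are borrowed. We prove them again, so that the only
results assumed are the formal properties of slopes recalled in
\ref{subsection:slopes}, tannakian duality \cite{DM} and basic facts on
algebraic groups. Lemma \ref{lemm:Adams} goes back to Adams, Birkhoff and
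Guenther \cite{Adams,BG}. Lemma \ref{lemm:rankone} is the usual $q$-Borel
computation, see \cite{RSZ}. Our ring of symbols comes from the universal
Picard-Vessiot rings of van der Put, Singer and Reversat \cite{vdPS,vdPR}.
The summation process is that of Sauloy \cite{JSStokes}, and residues for two
slopes were computed in \cite{RS1}. The model for our functor is the
description of unipotent connections on the punctured line as
$d - \sum \omega_i x_i$, where the $\omega_i$ represent a basis of $H^1$
\cite{Deligne}. Normal forms involving exponentials were used in the fuchsian
case by Baranovsky and Ginzburg \cite{BaGi}. Last, reading off free
generators on extensions of simple objects is familiar from mixed Tate
motives \cite{DG}. What we add is the functor of
\ref{subsection:functor}, the exact sequence of lemma \ref{lemm:key}, and the
proof that results from them.

\subsubsection{The inverse problem}

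The main application in \cite{RS3} is the characterization of local Galois
groups with integral slopes. We include it, since the normal form gives an
explicit system for each such group. We do not deal with the global
applications found in sections 4 and 7 of \cite{RS3}.

\subsection{Contents of the paper}

Section \ref{section:previous} contains the definitions and two classical
lemmas. In section \ref{section:structure} we establish the normal form and
deduce the structure of $\GG$. In section \ref{section:Stokes} we construct
the alien derivations and prove the theorem of Ramis and Sauloy. Section
\ref{section:inverse} treats the local inverse problem. The appendix gives
the definition of $L^\dag$ and two standard facts about it.

\subsection{General notations}

We fix $q \in \C$ with $|q| > 1$, and a base point $a \in \C^*$. We put
$K := \C(\{z\})$ and $\sq f(z) := f(qz)$. The class of $c \in \C^*$ in $\Eq$
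is $\bar c$. The Jacobi function $\theta(z) := \sum q^{-n(n+1)/2} z^n$ is
holomorphic on $\C^*$ and satisfies $\sq \theta = z \theta$. Its zeroes are
simple and form the set $-q^{\Z}$. We put
$\theta_\lambda(z) := \theta(z/\lambda)$.

The character group of $\DD$ is $\Gamma := \Z \times \Eq$, which we write
additively. In the notation $\chi = (\delta,\bar c)$ we always take
$1 \leq |c| < |q|$, and we call $\delta$ the \emph{level} of $\chi$.
\emph{Graded} means $\Gamma$-graded. A rational representation of $\DD$ is a
finite dimensional graded space $V = \bigoplus V_\chi$, the element
$(t,\gamma)$ acting on $V_\chi$ by $t^\delta \gamma(\bar c)$.


\section{Previous results on $q$-difference modules}
\label{section:previous}

\subsection{Slopes and the local Galois group}
\label{subsection:slopes}

A $q$-difference module is a finite dimensional $K$-vector space with a
$\sq$-linear automorphism $\Phi$. The system $\sq Y = AY$, with
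$A \in \GL_n(K)$, corresponds to $M_A := (K^n, A^{-1}\sq)$. Morphisms
$M_A \to M_B$ are the matrices $F$ over $K$ such that $(\sq F) A = B F$. The
unit object is $\underline{1} := (K,\sq)$.

We use the following algebraic facts \cite{JSFIL}, with the sign convention
of \cite{RS3}. Every module is isomorphic to some $M_A$, where $A$ is the
companion matrix of an equation
$\sq^n y + a_1 \sq^{n-1} y + \cdots + a_n y = 0$. Its \emph{slopes} are the
$z$-adic valuations of the roots of $T^n + a_1 T^{n-1} + \cdots + a_n$. They
depend only on the module, their multiplicities are additive in exact
sequences, and tensoring with $M_{z^\mu}$ adds $\mu$ to each of them. The
modules with integral slopes form the category $\EE$.

Here is the definition of the Galois group in \cite{RS2,RS3}. A matrix $A$
over $\C[z,z^{-1}]$ is in \emph{standard form} if it is block upper
triangular with diagonal blocks $z^{\mu_i} A_i$, where
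$\mu_1 < \cdots < \mu_k$ and the $A_i$ are constant and invertible. The
functor $\gr$ replaces $A$ by its block diagonal part $A_0$, and a morphism
$F$ by the part $F_0$ which links equal slopes. A module is \emph{pure} if
$M \simeq \gr M$. The fiber functor is given by $\homa(M_A) := \C^n$ and
$\homa(F) := F_0(a)$, and one puts $\GG := \Aut^\otimes(\homa)$. The Galois
group of $M$ is the image of $\GG$ in $\GL(\homa(M))$.

The Stokes group $\St$ consists of the elements of $\GG$ which are trivial on
pure modules. An element of its Lie algebra $\st$ is a functorial family of
endomorphisms $\Delta(M)$ of the spaces $\homa(M)$, which vanishes on pure
modules and satisfies the Leibniz rule
\[
\Delta(M \otimes M') = \Delta(M) \otimes 1 + 1 \otimes \Delta(M').
\]
The derivation $\nu$ acts by the logarithms of the unipotent parts of the
$A_i$, and $\stt := \C \nu \oplus \st$. The subgroup $\DD$ of $\GG$ acts by
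giving degree $(-\mu_i,\bar c)$ to the generalized eigenspace of $A_i$ for
the eigenvalue $c$.\footnote{With this choice of coordinate on the factor
$\C^*$ of $\DD$, the homogeneous elements of $\st$ have positive levels, and
their degrees are the labels $(\delta,\bar c)$ of \cite{RS3}.}

\subsection{Modules of rank one}

Consider the group algebra of $\Z \times \C^*$ over $K$, with basis
$(\e_{\delta,c})$, and extend $\sq$ to a ring automorphism of it by
\[
\sq \e_{\delta,c} := c^{-1} z^{\delta} \, \e_{\delta,c}.
\]
The relation $\e_{0,q} = a/z$ is compatible with $\sq$. We call $R$ the
quotient by this relation, and we put $\e_\chi := \e_{\delta,c}$ for
$\chi = (\delta,\bar c)$. The $\e_\chi$ form a basis of the group algebra
over $K[\e_{0,q}^{\pm 1}]$, so that
\begin{equation}
\label{eq:R}
R = \bigoplus_{\chi \in \Gamma} R_\chi, \qquad
R_\chi = K \e_\chi \simeq M_{c z^{-\delta}}, \qquad
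\e_\chi \e_{\chi'} \in (a/z)^{\Z} \, \e_{\chi+\chi'}.
\end{equation}

\begin{lemm}
\label{lemm:Adams}
Every object of $\EE$ is an iterated extension of modules $R_\chi$.
\end{lemm}

\begin{proof}
By additivity of slopes, it suffices to find a submodule isomorphic to some
$R_\chi$ in a nonzero object $M$. After tensoring with some $M_{z^\mu}$, we
may assume that the least slope of $M$ is $0$. The coefficients $a_i$ are
then holomorphic at $0$ and do not all vanish there. So the companion matrix
is a convergent series $A = \sum_{k \geq 0} B_k z^k$, with $B_0$ not
nilpotent.

Let $c \neq 0$ be an eigenvalue of $B_0$ of largest modulus and $Y_0$ an
eigenvector for it. For $Y = \sum_{m \geq 0} Y_m z^m$, the equation
$c \, \sq Y = AY$ reads
\[
(c q^m - B_0) Y_m = \sum_{k=1}^{m} B_k Y_{m-k} \qquad (m \geq 1).
\]
The matrices $c q^m - B_0$ are invertible and their inverses are bounded.
Hence $\|Y_m\| \leq C \sum_{k=1}^m r^k \|Y_{m-k}\|$ for some $C,r > 0$, which
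gives $\|Y_m\| \leq (C+1)^m r^m \|Y_0\|$. Thus $Y$ converges, and $KY$ is a
submodule isomorphic to $M_c$.
\end{proof}

Let $I$ be the set made up of an index $0$, of degree $0$, and of the pairs
$(\chi,i)$, of degree $\chi$, where $\chi$ has level $\delta \geq 1$ and
$1 \leq i \leq \delta$. We put
\[
h_0 := 1, \qquad h_{\chi,i} := z^{i-1} \e_\chi, \qquad
H := \bigoplus_{\iota \in I} \C h_\iota.
\]
This is a graded subspace of $R$.

\begin{lemm}
\label{lemm:rankone}
The kernel of $\sq - 1$ on $R$ is $\C$, and $R = (\sq - 1) R \oplus H$.
\end{lemm}

\begin{proof}
Identify $R_\chi$ with $K$, so that $\sq$ becomes
$S := c^{-1} z^\delta \sq$.

If $\delta = 0$, then $S-1$ multiplies $z^n$ by $c^{-1} q^n - 1$. This factor
vanishes only for $c = 1$, $n = 0$, and is otherwise bounded away from $0$.
The claim follows in this case.

If $\delta \neq 0$, then $S$ shifts valuations, so that $S-1$ is injective.
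For $\delta < 0$ it is onto, since $(S-1) f = g$ is solved by
\[
f := \sum_{k \geq 1} S^{-k} g =
\sum_{k \geq 1} c^k q^{\delta k(k+1)/2} z^{-k\delta} g(q^{-k} z).
\]
Indeed, if $z^N g$ is holomorphic at $0$, the series for $z^N f$ converges
normally near $0$.

For $\delta > 0$, define $(w_n)_{n \in \Z}$ by
$w_0 = \cdots = w_{\delta-1} = 1$ and $w_{n+\delta} = c q^{-n} w_n$, so that
$w_{n+k\delta}/w_n = c^k q^{-kn - \delta k(k-1)/2}$. On Laurent coefficients,
$(S-1) f = g$ reads
\[
w_{n-\delta} f_{n-\delta} - w_n f_n = w_n g_n.
\]
For $0 \leq j < \delta$, the series
$\ell_j(g) := \sum_{n \equiv j \bmod \delta} w_n g_n$ converge absolutely for
all $g \in K$. The linear forms $\ell_j$ vanish on the image of $S-1$, and
they are dual to $1,z,\ldots,z^{\delta-1}$. It remains to see that $g$ lies
in the image when all the $\ell_j(g)$ vanish. Put
\[
f_n := w_n^{-1} \sum_{k \geq 1} w_{n+k\delta} \, g_{n+k\delta}.
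\]
This solves the recurrence, and $f_n = 0$ for $n \ll 0$ by the assumption. If
$|g_n| \leq C r^n$, then for $n \geq 0$ we have
$|f_n| \leq C r^n \sum_k |c|^k r^{k\delta} |q|^{-\delta k(k-1)/2}$. Hence
$f \in K$.
\end{proof}


\section{Structure of the local Galois group}
\label{section:structure}

\subsection{Representations of the wild fundamental group}
\label{subsection:wild}

Let $L$ be the free Lie algebra on symbols $(x_\iota)_{\iota \in I}$, graded
by $\deg x_\iota := \deg \iota$. The grading amounts to an action of $\DD$.

\begin{defi}
The \emph{wild fundamental group} is $L \rtimes \DD$. A \emph{representation}
of it is a finite dimensional graded space $V$ with endomorphisms
$x_\iota \in \End(V)_{\deg \iota}$, $\iota \in I$, such that $x_0$ is
nilpotent.\footnote{This condition is implicit in \cite[\S 3.6]{RS3}, where
$x_0$ stands for the logarithm of a unipotent matrix.} We write
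$\W := \Rep(L \rtimes \DD)$ for the rigid tensor category of these
representations.
\end{defi}

We write $\C_\chi$ for the line of degree $\chi$ on which all the $x_\iota$
vanish. \emph{Every object of $\W$ is an iterated extension of objects
$\C_\chi$.} Indeed, if $V_\chi \neq 0$ has the largest possible level, a
vector of $V_\chi$ killed by $x_0$ is killed by all the $x_\iota$.

\subsection{Linking representations to $q$-difference modules}
\label{subsection:functor}

For $V$ in $\W$, put
\[
V_R := \bigoplus_\chi R_\chi \otimes_\C V_\chi, \qquad
V_H := \bigoplus_\chi H_\chi \otimes_\C V_\chi, \qquad
X := \sum_{\iota \in I} h_\iota \otimes x_\iota.
\]
The last sum is finite, because $\End(V)$ has finitely many degrees and each
degree has finitely many indices. We have $V_0 \subset V_H \subset V_R$,
where $V_0$ is the component of degree $0$. The $K$-vector space $V_R$ has
dimension $\dim V$, and $\sq$ acts on it through $R$. The element $X$ acts on
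$V_R$ as a $K$-linear endomorphism, which is nilpotent by
\ref{subsection:wild}, and $X V_0 \subset V_H$. We define
\[
\MM(V) := (V_R, \Phi), \qquad \Phi := e^{-X} \circ \sq.
\]

The functor $\MM$ is exact and $\MM(\C_\chi) = R_\chi$, so that it takes its
values in $\EE$. Multiplication in $R$ identifies $V_R \otimes_K V'_R$ with
$(V \otimes V')_R$. The operator attached to $V \otimes V'$ is then
$X \otimes 1 + 1 \otimes X'$, whose exponential is $e^X \otimes e^{X'}$.
Therefore \emph{$\MM$ is a tensor functor}.

Let $E(T)$ be the power series $(1 - e^{-T})/T$.

\begin{lemm}
\label{lemm:key}
For every $V$ in $\W$, the sequence
\[
0 \longrightarrow V_0 \xrightarrow{\ j\ } V_R \oplus V_H
\xrightarrow{\ \pi\ } V_R \longrightarrow 0
\]
is exact, where $j(v) := (v, Xv)$ and $\pi(m,h) := \Phi m - m + E(X) h$.
\end{lemm}

\begin{proof}
For $v \in V_0$ we have $\sq v = v$, hence
$\pi j(v) = e^{-X} v - v + E(X) X v = 0$. So the sequence is a complex, and
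this complex is an exact functor of $V$. An extension of exact complexes is
exact, so we may take $V = \C_\chi$. Then $X = 0$, the map
$\pi: R_\chi \oplus H_\chi \to R_\chi$ is $(m,h) \mapsto (\sq - 1) m + h$,
and the claim is lemma \ref{lemm:rankone}.
\end{proof}

\begin{theo}[Normal form]
\label{theo:equivalence}
The functor $\MM: \W \to \EE$ is an equivalence of tensor categories.
\end{theo}

\begin{proof}
\emph{Full faithfulness.} A tensor functor between rigid categories commutes
with duals, so it suffices to consider morphisms from the unit object. We
must show that the fixed vectors of $\Phi$ in $V_R$ are the $v \in V_0$
killed by all the $x_\iota$, that is, by $X$. Now $\Phi m = m$ means
$\pi(m,0) = 0$. By the lemma, this means that $m \in V_0$ and $Xm = 0$.

\emph{Essential surjectivity.} We argue by induction on the rank of
$M \neq 0$. By lemma \ref{lemm:Adams}, $M$ has a quotient $R_\chi$. After
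tensoring with $\MM(\C_{-\chi})$, we may assume that this quotient is
$\underline{1}$. By induction, we have an exact sequence
\[
0 \to \MM(V) \to M \to \underline{1} \to 0.
\]
Let $u \in M$ be a lift of $1$. By the lemma, $u - \Phi u = \pi(m,h)$ for
some $m \in V_R$ and $h \in V_H$. The new lift $u' := u + m$ satisfies
$\Phi u' = u' - E(X) h$. So on $M = V_R \oplus K u'$ we have
\[
\Phi = \begin{pmatrix} e^{-X} & -E(X) h \\ 0 & 1 \end{pmatrix} \circ \sq
= \exp \left( - \begin{pmatrix} X & h \\ 0 & 0 \end{pmatrix} \right)
\circ \sq.
\]
Write $h = \sum h_\iota \otimes v_\iota$, with $v_\iota \in V_{\deg \iota}$.
Give $u'$ the degree $0$ and put $x_\iota u' := v_\iota$. This makes
$V \oplus \C u'$ an object of $\W$, and the formula above says that
$M \simeq \MM(V \oplus \C u')$.
\end{proof}

\subsection{Overall structure of $\GG$}
\label{subsection:overall}

Choose a basis $(v_i)$ of $V$ made of homogeneous vectors, of degrees
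$\chi_i = (\delta_i,\bar c_i)$, with $\delta_1 \geq \cdots \geq \delta_n$. In
the basis $(\e_{\chi_i} \otimes v_i)$ of $V_R$, we have $\MM(V) = M_A$ with
\begin{equation}
\label{eq:normalform}
A = A_s \, e^{X(z)}, \qquad
A_s := \Diag(c_1 z^{-\delta_1},\ldots,c_n z^{-\delta_n}).
\end{equation}
By \eqref{eq:R}, the matrix $X(z)$ of $X$ has its entries in $\C[z,z^{-1}]$.
It is block upper triangular, and its block diagonal part is $x_0$, which
commutes with $A_s$. Thus $A$ is in standard form and $A_0 = A_s e^{x_0}$. In
particular, $\gr$ consists in replacing by $0$ all the $x_\iota$ with
$\iota \neq 0$.

A morphism $f$ of $\W$ has the same constant matrix as $\MM(f)$. The tensor
constraint of $\MM$ differs from that of vector spaces only by powers of
$a/z$, which take the value $1$ at $a$. So $\homa \circ \MM$ is the forgetful
functor of $\W$, as a tensor functor. The formula for $A_0$ shows that $\nu$
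acts on $V$ by $x_0$, and that $\DD \subset \GG$ acts by the grading of $V$.

By lemma \ref{lemm:rep}, $\W$ is the category of representations of the
proalgebraic group $\exp(L^\dag) \rtimes \DD$. Tannakian duality now gives:

\begin{coro}
\label{coro:group}
The functor $\MM$ identifies $\GG$ with $\exp(L^\dag) \rtimes \DD$. Under
this identification, $\nu = x_0$, the Lie algebra $\st$ is the kernel of the
projection $L^\dag \to \C x_0$, and $\stt = L^\dag$.
\end{coro}

We make these identifications from now on.


\section{Structure of the Stokes component}
\label{section:Stokes}

It remains to replace the free generators $x_{\chi,i}$ by alien derivations.

\subsection{Summation}

Let $V$ be an object of $\W$, with matrix $A$ as in \eqref{eq:normalform}.
Let $\Sigma_V$ be the finite set of those $\alpha \in \Eq$ such that
$\alpha^\delta = \bar c$ for some degree $(\delta,\bar c)$ of $\End(V)$ with
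$\delta \geq 1$. This is the set $\Sigma_{A_0}$ of \cite{RS3}.

We now allow the symbols $\e_\chi$ to have coefficients meromorphic on
$\C^*$. For $\lambda \in \C^*$, we look for
\begin{equation}
\label{eq:summation}
F = 1 + \sum_{\chi = (\delta,\bar c),\ \delta \geq 1}
\theta_\lambda^{-\delta} \, \e_\chi \, g_\chi
\quad \text{such that} \quad (\sq F) \, e^{x_0} = e^X F,
\end{equation}
where each $g_\chi: \C^* \to \End(V)_\chi$ is holomorphic.

In the basis of \ref{subsection:overall}, this means that $F$ is a block
unipotent upper triangular matrix with $F(qz) A_0(z) = A(z) F(z)$, whose
block $(i,j)$ has poles only on $-\lambda q^{\Z}$, of order at most
$\mu_j - \mu_i$. These conditions depend only on $\bar\lambda$. They are the
definition of the sum $S_{\bar\lambda} \hat F_A$ in \cite[\S 2.5]{RS3}. By
\eqref{eq:R}, the value $F(a)$ of this matrix is obtained by setting $z = a$
and $\e_\chi = 1$.

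\begin{prop}
\label{prop:summation}
For $\bar\lambda \notin \Sigma_V$, problem \eqref{eq:summation} has a unique
solution $F_\lambda$. The map $\bar\lambda \mapsto F_\lambda(a) \in \GL(V)$
is meromorphic on $\Eq$. It is functorial in $V$, compatible with tensor
products, and equal to $1$ on pure objects.
\end{prop}

\begin{proof}
The operator $\sq$ multiplies $\theta_\lambda^{-\delta} \e_\chi$ by the
constant $c^{-1} \lambda^\delta$. So the component of degree $\chi$ of the
equation is
\begin{equation}
\label{eq:recursion}
c^{-1} \lambda^\delta \, (\sq g_\chi) \, e^{x_0} - e^{x_0} g_\chi = r_\chi.
\end{equation}
Here $r_\chi$ is a finite sum of terms
$Q(z) \, \theta_\lambda^{\delta - \delta'} g_{\chi'}$, where $Q$ is a Laurent
polynomial with values in $\End(V)$, the level $\delta'$ of $\chi'$ is less
than $\delta$, and $g_0 := 1$.

We solve \eqref{eq:recursion} by induction on the level. On the coefficient
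of $z^n$, the left hand side is the endomorphism
\[
T_n(\lambda): Y \mapsto c^{-1} q^n \lambda^\delta \, Y e^{x_0} - e^{x_0} Y
\]
of $\End(V)_\chi$. Its only eigenvalue is $c^{-1} q^n \lambda^\delta - 1$, so
it is invertible for $\bar\lambda \notin \Sigma_V$. The inverses
$T_n(\lambda)^{-1}$ are rational in $\lambda$. They have finite limits as
$n \to \pm\infty$, uniformly for $\lambda$ in a compact subset of $\C^*$.
Applying them to the Laurent coefficients of $r_\chi$ therefore gives the
unique holomorphic solution $g_\chi$. The same bound shows inductively that,
for $\lambda$ near any $\lambda_1 \in \C^*$, some multiple
$(\lambda - \lambda_1)^k g_\chi$ is holomorphic in $(\lambda,z)$. Hence
$F_\lambda(a)$ is meromorphic in $\lambda$.

The other claims follow from uniqueness, for $\bar\lambda$ outside a finite
set. If $X = x_0$, then $F = 1$ is a solution. The tensor product and the
direct sum of the solutions for $V$ and $V'$ are solutions for
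$V \otimes V'$ and $V \oplus V'$. The conjugate of a solution by an
automorphism of $V$ is a solution, so $F_\lambda$ commutes with
automorphisms. For a morphism $f: V \to V'$, we apply this to the
automorphism $(v,v') \mapsto (v, v' + fv)$ of $V \oplus V'$ and obtain
functoriality.
\end{proof}

\subsection{The $q$-alien derivations}

By the proposition, $\log F_\lambda(a)$ satisfies the linear identities which
define the elements of $\st$, as a meromorphic function of $\lambda$. Its
Laurent coefficients at any point of $\C^*$ therefore are elements of $\st$.

Fix a reference direction $\lambda_0 \in \C^*$, and let $s_0 \in \St$ be the
exponential of the constant term of $\log F_\lambda(a)$ at $\lambda_0$. When
$F_{\lambda_0}(a)$ is defined on $V$, it is equal to $s_0(V)$. In that case
$s_0^{-1} F_\lambda(a)$ is the Stokes operator
$S_{\bar\lambda_0,\bar\lambda} \hat F_A(a)$ of \cite{RS3}. The use of $s_0$
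lets one reference direction serve for all modules.

The function $\Lambda(\lambda) := \log(s_0^{-1} F_\lambda(a))$ satisfies the
same linear identities. So, for $\alpha \in \Eq$,
\[
\Delta_\alpha := \Res_{\bar\lambda = \alpha} \,
\Lambda(\lambda) \, \frac{d\lambda}{\lambda}
\]
is an element of $\st$. Its homogeneous components $\Delta_\alpha^{(\chi)}$
are the \emph{$q$-alien derivations} of \cite[\S 2.6]{RS3}.

At $\alpha = \overline{-a}$, the poles of $F_\lambda$ meet the base point,
and \cite{RS3} sets this residue aside. This matters in just one degree,
$\chi_a := (1,\overline{-a})$. \emph{We define
$\Delta^{(\chi_a)}_{\overline{-a}}$ by taking the coefficient of
$(\lambda + a)^{-2}$ in $\Lambda$ instead of the residue.} Remark
\ref{rema:exceptional} shows that such a convention is necessary. It has no
effect on a module for which the base point is generic, in the sense that
$\overline{-a} \notin \Sigma_V$, since then $\End(V)_{\chi_a} = 0$.

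\subsection{The alien derivations modulo commutators}

Let $C^2$ be the closure of $[\stt,\stt]$. If $\chi$ has level
$\delta \geq 1$, the component of degree $\chi$ of $\stt/C^2$ has the basis
$x_{\chi,1},\ldots,x_{\chi,\delta}$.

\begin{prop}
\label{prop:span}
Let $\chi = (\delta,\bar c)$, with $\delta \geq 1$. This component is spanned
by the $\Delta_\alpha^{(\chi)}$ such that $\alpha^\delta = \bar c$. If
$\chi \neq \chi_a$, those with $\alpha \neq \overline{-a}$ are enough.
\end{prop}

\begin{proof}
Let $p = \sum_{j < \delta} p_j z^j$ be a polynomial. Let $V(p)$ have a basis
$v,v'$ of degrees $\chi,0$, and define $\varepsilon$ by
$\varepsilon v' = v$, $\varepsilon v = 0$. Let $x_{\chi,i}$ act by
$p_{i-1} \varepsilon$, and the other generators by $0$. Then $C^2$ acts by
$0$, and $\sum d_i x_{\chi,i}$ acts by $(\sum d_i p_{i-1}) \varepsilon$. By
duality, it suffices to show that $p = 0$ if all the derivations under
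consideration vanish on $V(p)$.

For $V(p)$, equation \eqref{eq:recursion} is
$(c^{-1} \lambda^\delta \sq - 1) g_\chi =
p \, \theta_\lambda^\delta \, \varepsilon$. Write
$\theta^\delta = \sum t_n z^n$ and
$P_n(\lambda) := \sum_{j < \delta} p_j t_{n-j} \lambda^j$. We find
$F_\lambda(a) = 1 + f(\lambda) \varepsilon$, where
\begin{equation}
\label{eq:f}
f(\lambda) = \frac{1}{\theta(a/\lambda)^{\delta}} \sum_{n \in \Z}
\frac{(a/\lambda)^n \, P_n(\lambda)}{c^{-1} q^n \lambda^\delta - 1}.
\end{equation}
Moreover, $\Lambda(\lambda)$ differs from $f(\lambda) \varepsilon$ by a
constant. If $q^m b^\delta = c$ and $\bar b \neq \overline{-a}$, only the
term $n = m$ can have a pole at $b$, and
\[
\Delta_{\bar b}^{(\chi)}(V(p)) =
\frac{(a/b)^m}{\delta \, \theta(a/b)^\delta} \, P_m(b) \, \varepsilon.
\]

Suppose that $\chi \neq \chi_a$ and that all these residues vanish. Call $m$
\emph{bad} if one of the $\delta$ roots $b$ of $q^m b^\delta = c$ lies in
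$-a q^{\Z}$. The bad integers form at most one class modulo $\delta$, and
there are none if $\delta = 1$. If $m$ is not bad, the polynomial $P_m$ has
$\delta$ roots and degree less than $\delta$, so that $p_j t_{m-j} = 0$ for
all $j$. Assume that some $p_j \neq 0$. Then $t_n = 0$ unless $n + j$ is bad.
For $\delta = 1$, this gives $\theta = 0$. For $\delta \geq 2$, it implies
that the zero set $-q^{\Z}$ of $\theta^\delta$ is stable under multiplication
by the $\delta$-th roots of unity. Both are absurd, so $p = 0$.

If $\chi = \chi_a$, then $P_n = p_0 t_n$ and no $t_n$ vanishes. For
$p \neq 0$, each of the two factors of \eqref{eq:f} has a simple pole at
$-a$. So the coefficient of $(\lambda + a)^{-2}$ is not zero.
\end{proof}

\begin{rema}
\label{rema:exceptional}
For $\chi = \chi_a$, the elliptic function $f$ has a single pole on $\Eq$, so
that all its residues vanish. Hence no residue can serve as a generator in
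this degree.
\end{rema}

\subsection{Freeing the alien derivations}

For each $\chi = (\delta,\bar c)$ with $\delta \geq 1$, proposition
\ref{prop:span} allows us to choose $\delta$ of the $\delta^2$ points
$\alpha$ such that $\alpha^\delta = \bar c$, in such a way that the
corresponding $\Delta_\alpha^{(\chi)}$ are linearly independent modulo $C^2$.
This is the choice made in \cite[\S 3.3]{RS3}. We write these derivations
$\Der_{\chi,i} = \Der_i^{(\delta,\bar c)}$, $1 \leq i \leq \delta$, and we
put $\Der_0 := \nu$.

For a pure module $M_0$, let $\mathcal F(M_0)$ be the set of isomorphism
classes of pairs $(M,u)$, where $u: \gr M \to M_0$ is an isomorphism.

\begin{theo}[Ramis-Sauloy]
\label{theo:main}
For any such choice of the $\Der_\iota$, the following hold.
\begin{itemize}
\item[(i)] The assignment $x_\iota \mapsto \Der_\iota$ extends to an
isomorphism $L^\dag \to \stt$ of pronilpotent Lie algebras, and to an
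isomorphism $\exp(L^\dag) \rtimes \DD \to \GG$ of proalgebraic groups.
\item[(ii)] The functor which sends $M$ to the graded space $\homa(M)$,
endowed with the $\Der_\iota(M)$, is an equivalence of tensor categories
$\EE \to \Rep(L \rtimes \DD)$.
\item[(iii)] \emph{(Freeness.)} Let $M_0$ be pure and $V := \homa(M_0)$. The
values of the $\Der_i^{(\delta,\bar c)}$ define a bijection
\[
\mathcal F(M_0) \longrightarrow \bigoplus_{\delta \geq 1,\ \bar c \in \Eq}
\bigl(\End(V)_{(\delta,\bar c)}\bigr)^{\delta}.
\]
\item[(iv)] \emph{(Density.)} The Galois group of $M$ is the algebraic group
generated by the image of $\DD$ and by the groups $\exp(\C \Der_\iota(M))$.
\end{itemize}
\end{theo}

\begin{proof}
By corollary \ref{coro:group}, $\stt = L^\dag$. The element $\Der_\iota$ has
the same degree as $x_\iota$, and the $\Der_\iota$ of a given degree are
linearly independent modulo $C^2$. By lemma \ref{lemm:generators},
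$x_\iota \mapsto \Der_\iota$ extends to a $\DD$-equivariant automorphism of
$L^\dag$. This proves (i).

We get (ii) from (i) by passing to representations (lemma \ref{lemm:rep}),
and (iv) by taking images in $\GL(\homa(M))$.

Under the equivalence (ii), $\gr$ keeps the grading and $\nu$, and replaces
the other $\Der_\iota$ by $0$. A pair $(M,u)$ thus amounts to a
representation, together with a graded isomorphism of its space onto $V$
which is compatible with $\nu$. Transporting the operators to $V$, we see
that the class of $(M,u)$ is the same thing as an arbitrary family of
elements $\Der_{\chi,i} \in \End(V)_\chi$. This is (iii).
\end{proof}


\section{The local inverse problem}
\label{section:inverse}

Let $G = U \rtimes D$ be a linear algebraic group, with $U$ unipotent and $D$
diagonalizable. We write $D^\bullet$ for the character group of $D$ and
$\uu = \bigoplus \uu_\xi$ for the weight decomposition of the Lie algebra of
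$U$. The \emph{roots} are the $\xi \neq 0$ such that $\uu_\xi \neq 0$.
Following \cite{RS3}, a linear algebraic group has a
\emph{$\Theta$-structure} if it is of this form, and if there is a coweight
$\kappa: \C^* \to D$ with $\langle \xi,\kappa \rangle < 0$ for every root
$\xi$.

\begin{theo}[Ramis-Sauloy]
\label{theo:inverse}
A linear algebraic group $G$ is the Galois group of an object of $\EE$ if and
only if it has a $\Theta$-structure, $\dim \uu_0 \leq 1$, and $D/D^0$ is
generated by two elements.
\end{theo}

\begin{proof}
\emph{Necessary conditions.} By corollary \ref{coro:group}, the Galois groups
are the algebraic quotients of $\exp(L^\dag) \rtimes \DD$. Such a quotient is
$U \rtimes D$, where $U$ and $D$ are the images of the two factors. The group
$D^\bullet$ embeds in $\Gamma$. Its torsion subgroup, which is dual to
$D/D^0$, therefore embeds in $(\Q/\Z)^2$ and has two generators. The Lie
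algebra $\uu$ is a graded quotient of $L$, and $L$ is the sum of $\C x_0$ and
of components of positive level. So $\dim \uu_0 \leq 1$, and the image of the
coweight $t \mapsto (t^{-1},1)$ of $\DD$ is negative on the roots.

\emph{Sufficient conditions.} We argue as in \cite[\S 6.3]{RS3}. The group
$\Eq \simeq (\R/\Z)^2$ contains $(\Q/\Z)^2 \times \Z^r$ for all $r$, so there
is an embedding $\eta: D^\bullet \to \Eq$. Embed $D^\bullet$ in $\Gamma$ by
\[
\xi \mapsto \bigl(- \langle \xi,\kappa \rangle \dim U, \ \eta(\xi)\bigr).
\]
Dually, $\DD$ maps onto $D$. Each root $\xi$ now has level at least
$\dim \uu_\xi$. So we can send the $x_{\xi,i}$ to a spanning family of
$\uu_\xi$. We send $x_0$ to a vector spanning $\uu_0$, and the other
generators to $0$. This graded surjection $L \to \uu$ kills all but finitely
many generators, and $\uu$ is nilpotent. It therefore defines a surjection
$\exp(L^\dag) \rtimes \DD \to G$.

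A faithful representation of $G$ thus becomes an object of $\W$, and
\eqref{eq:normalform} is an explicit system with Galois group $G$.
\end{proof}

\begin{rema}
In \cite{RS3}, the last two conditions are stated in terms of the subgroup
$L(G)$ generated by the maximal tori: $G/L(G)$ is abelian with two
topological generators, and $\dim U/(G^0,U) \leq 1$. The two versions agree.
Indeed, given a $\Theta$-structure, the sum $\mathfrak n$ of the root spaces
is an ideal and $L(G) = \exp(\mathfrak n) \rtimes D^0$. Hence
$G/L(G) \simeq \exp(\uu_0) \times D/D^0$ and
$U/(G^0,U) \simeq \uu_0/[\uu_0,\uu_0]$. As $\uu_0$ is nilpotent, the latter
space has dimension at most $1$ exactly when $\uu_0$ has.
\end{rema}


\appendix

\section{Pronilpotent completions}

For $J \subset I$ finite and $n \geq 1$, let $L_{J,n}$ be the quotient of $L$
by the ideal generated by the $x_\iota$ with $\iota \notin J$ and by the
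brackets of length $> n$. It is a finite dimensional graded nilpotent Lie
algebra. The completion used in \cite{RS3} is
\[
L^\dag := \varprojlim L_{J,n}, \qquad
\exp(L^\dag) \rtimes \DD := \varprojlim \, \exp(L_{J,n}) \rtimes \DD.
\]
We give $L^\dag$ the inverse limit topology, and we write $C^n$ for the
closure of the span of the brackets of length $\geq n$. Thus $C^{n+1}$ maps
to $0$ in every $L_{J,n}$, and $L^\dag/C^2 = \prod \C x_\iota$.

\begin{lemm}
\label{lemm:rep}
The category of rational representations of $\exp(L^\dag) \rtimes \DD$ is
$\W$.
\end{lemm}

\begin{proof}
A rational representation factors through some $\exp(L_{J,n}) \rtimes \DD$.
It is therefore the same as a graded space with a graded action of some
$L_{J,n}$ by nilpotent endomorphisms. Such a space is an object of $\W$.
Conversely, on an object $V$ of $\W$, only finitely many $x_\iota$ are
nonzero. By \ref{subsection:wild}, any product of $\dim V$ of them vanishes.
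So $L$ acts through some $L_{J,n}$, by nilpotent endomorphisms.
\end{proof}

\begin{lemm}
\label{lemm:generators}
For each $\iota \in I$, let $y_\iota \in L^\dag$ be homogeneous of degree
$\deg \iota$. Assume that the $y_\iota$ of any given degree are linearly
independent modulo $C^2$. Then $x_\iota \mapsto y_\iota$ extends to a graded
bicontinuous automorphism $\varphi$ of $L^\dag$.
\end{lemm}

\begin{proof}
Each $L_{J,n}$ has finitely many degrees, so almost all the $y_\iota$ vanish
in it. The morphism $L \to L^\dag$ defined by the $y_\iota$ therefore extends
to a continuous graded endomorphism $\varphi$ of $L^\dag$.

In particular, an invertible linear change of the generators in each degree
defines a bicontinuous automorphism. Composing $\varphi$ with one of these,
we may assume that $y_\iota \equiv x_\iota \pmod{C^2}$. Then
$\psi := 1 - \varphi$ sends brackets of length $n$ into $C^{n+1}$, and
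$\psi(C^n) \subset C^{n+1}$ by continuity. The series $\sum_{k \geq 0} \psi^k$
becomes a finite sum after projection to any $L_{J,n}$. So it converges to a
continuous map, which is the inverse of $\varphi$.
\end{proof}


\end{document}
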